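\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Fa}{\mathbb{F}_{\mathrm{alg}}}
\newcommand{\Fe}{\mathbb{F}_{\mathrm{exp}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\h}{\mathfrak{h}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\gr}{gr}

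\begin{document}

\title[Formality of $3$-manifolds]{Formality of $3$-manifolds, twisted cup products, and Sullivan's realization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Sullivan, every alternating $3$-form is the triple cup product of a closed, oriented $3$-manifold. We ask which forms arise from formal manifolds, and give a complete answer for first Betti number at most $7$: only the forms of connected sums of products $S^1\times \Sigma_g$ do. This statement fails for first Betti number $8$. The proof uses an obstruction to formality that involves several rank one local systems at once, and that excludes cohomology rings all of whose resonance varieties are unions of rational linear subspaces. We also determine, with no restriction on Betti numbers, the closed, oriented $3$-manifolds all of whose finite covers are formal.
\end{abstract}

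\maketitle
\tableofcontents

\section{Introduction}
\label{sec=intro}

In the simply-connected world, formality puts no constraint on cohomology: any finite-dimensional graded algebra which is the rational cohomology of a simply-connected space is also that of a formal, finite complex. Matters are different in the presence of a fundamental group, since a finite complex must accommodate all its local systems in algebraic families. Closed $3$-manifolds are a good place to measure this difference, as their cohomology rings are described by a single tensor, and that tensor is arbitrary. In this paper, we study two forms of the problem of recognizing the formal ones. We ask which cohomology rings they have, and which of them stay formal in all finite covers.

\subsection{Formal $3$-manifolds}
\label{subsec=introformal}

All manifolds will be connected, unless they are constructed as pieces of a decomposition. Let $M$ be a closed, oriented $3$-manifold. By Poincar\'e duality, the algebra $H^*(M,\Q)$ is determined by the alternating form
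\[
\mu_M(a,b,c)=\int_M abc, \qquad a,b,c\in H^1(M,\Q).
\]
Sullivan \cite{S75} proved that every alternating $3$-form is of this kind. If $M$ is formal, then $\mu_M$ also determines the minimal model of $M$, and in particular the Malcev Lie algebra of $\pi_1(M)$; see \cite{S77}. Thus, to classify formal $3$-manifolds up to rational equivalence is to decide which forms $\mu$ they realize.

The obvious examples are the connected sums of manifolds $S^1\times\Sigma_g$, where $\Sigma_g$ is the closed, oriented surface of genus $g\ge 0$. We call these sums {\em standard}; the empty sum is $S^3$. Formality has been analyzed for boundary manifolds of line arrangements \cite{CS}, for $3$-manifolds with quasi-K\"ahler fundamental group \cite{DPS11}, and for Seifert manifolds \cite{SW}. For general $M$, the work closest to ours is that of Suciu \cite{Su22}, who studies the resonance and characteristic varieties of $M$ and uses them to detect non-formality.

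The restriction on $\mu_M$ coming from this circle of ideas is due to Dimca, Papadima, and Suciu \cite{DPS09}: if $M$ is formal, its resonance varieties are finite unions of rationally defined linear subspaces. As we shall see, this condition is not sufficient.

\subsection{A comparison theorem}
\label{subsec=introcomp}

Let $S$ be the space of complex linear forms in variables $s_1,\dots,s_m$, and let $\K$ be the field of fractions of $\C[[s_1,\dots,s_m]]$. It has two natural subfields,
\[
\Fa=\C(s_1,\dots,s_m) \quad\text{and}\quad \Fe=\C(e^{\ell} : \ell\in S).
\]
For a closed manifold $M$, of any dimension, set $A=H^*(M,\C)$ and $\Lambda=A^1\otimes S$. An element $a\in\Lambda$ gives rise to two cochain complexes. The first is $A\otimes \Fa$, with differential the multiplication by $a$. The second computes the cohomology of $M$ in the rank one local system over $\Fe$ with monodromy $e^{-a}$. Summing over all $a$, we obtain two $\Lambda$-graded differential algebras, $\A$ over $\Fa$ and $\CC$ over $\Fe$.

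\begin{thm}
\label{thm=comp}
If $M$ is formal, then $\A\otimes\K$ and $\CC\otimes\K$ are joined by a chain of quasi-isomorphisms of $\Lambda$-graded differential algebras, which induces the identity of $A\otimes \K$ in weight $0$. Moreover, $\Fa\cap\Fe=\C$.
\end{thm}

For a single local system, such a comparison is known. It is the content of the tangent cone theorem of \cite{DPS05, DPS09}, and of its extension in \cite{DP}; see also \cite{FGM, KP} for the case of one variable. The idea of playing the additive and multiplicative algebraic structures against each other is also present in \cite{DPS09, BW}. The proof of Theorem \ref{thm=comp} follows standard lines. What matters here is its use. From cup products and Massey products between {\em different}\/ local systems one can form scalars, such as cross-ratios, and the theorem forces these scalars to be constant.

\subsection{Sullivan's theorem in the formal setting}
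\label{subsec=introclass}

Our main result is the following.

\begin{thm}
\label{thm=class}
Let $\mu$ be an alternating $3$-form on a rational vector space of dimension at most $7$. The following are equivalent.
\begin{enumerate}
\item The form $\mu$ is the triple cup product of a formal, closed, oriented $3$-manifold.
\item The form $\mu$ is the triple cup product of a standard manifold.
\end{enumerate}
On the other hand, there is a formal graph manifold with first Betti number $8$ whose cohomology ring is not that of a standard manifold.
\end{thm}

Over $\C$, there are ten equivalence classes of $3$-forms in seven variables, and five of them are standard. Two of the others are ruled out by the linearity test from \cite{DPS09}. The remaining three pass that test, and are ruled out by Theorem \ref{thm=comp}. One of these three belongs to an infinite family, consisting of the forms of the mapping tori of bounding pair maps. No form in that family is realized by a formal manifold; see Corollary \ref{cor=torelli}.

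\subsection{Finite covers}
\label{subsec=introcovers}

Formality passes from a closed, oriented manifold to any manifold it dominates \cite{MSZ}, but it need not pass to finite covers; see \cite{Su26} for recent work on formality of covers. All finite covers of a compact K\"ahler manifold are formal \cite{DGMS}. In dimension $3$, this stronger property can be characterized completely.

\begin{thm}
\label{thm=covers}
For a closed, oriented $3$-manifold $M$, the following are equivalent.
\begin{enumerate}
\item \label{c1} Every finite cover of $M$ is formal.
\item \label{c2} In every finite cover of $M$, all triple Massey products of real classes of degree one vanish.
\item \label{c3} Every prime summand of $M$ is modeled on one of the geometries $S^3$, $S^2\times\RR$, $\mathbb{E}^3$, $\mathbb{H}^2\times\RR$, or $\mathrm{Sol}$.
\end{enumerate}
\end{thm}

The proof is independent of Theorem \ref{thm=comp}. When $M$ has a hyperbolic piece, the result is a direct consequence of Sun's virtual domination theorem \cite{Sun15, Sun23}. For graph manifolds, we construct the required Massey product by hand.

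\subsection{Organization and scope}
Section \ref{sec=prelim} contains background material, and Section \ref{sec=comp} the proof of Theorem \ref{thm=comp}. The three obstructions are computed in Section \ref{sec=obstr}. Theorems \ref{thm=class} and \ref{thm=covers} are proved in Sections \ref{sec=small} and \ref{sec=covers}.

We do not solve the realization problem in full. The classification of the forms of formal $3$-manifolds with first Betti number at least $8$ remains open.

\section{Formality and triple cup products}
\label{sec=prelim}

In this section, we fix our conventions, and collect the facts on formality and resonance that will be used later.

\subsection{Formal manifolds and $1$-formal groups}
\label{subsec=formal}

Let $\Omega(M)$ be the algebra of complex differential forms on a closed manifold $M$, and let $\M\to\Omega(M)$ be a Sullivan minimal model. The manifold is {\em formal}\/ if there is also a quasi-isomorphism from $\M$ to $A=H^*(M,\C)$, endowed with the zero differential. After composing with an automorphism of $A$, we may assume that the two maps induce the same isomorphism $H^*(\M)\to A$. Formality does not depend on the coefficient field of characteristic zero, and it implies the vanishing of Massey products \cite{S77, DGMS}.

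A finitely presented group is {\em $1$-formal}\/ if its Malcev Lie algebra is the completion of a quadratic Lie algebra. We will use two facts.

\begin{enumerate}
\item[(F1)] A closed, oriented $3$-manifold is formal if and only if its fundamental group is $1$-formal; see \cite{FM}, and also \cite{PS, Su22}.
\item[(F2)] Free products and direct products of $1$-formal groups are $1$-formal; see \cite{DPS05}.
\end{enumerate}

In particular, standard manifolds are formal.

\subsection{Alternating forms and resonance}
\label{subsec=res}

Let $M$ be a closed, oriented $3$-manifold. Set $V=H^1(M,\C)$, $n=\dim V$, and $\mu=\mu_M$. We identify $A^2$ with $V^*$, so that $ab=\mu(a,b,\cdot)$. For $a\in V$, write $\mu_a$ for the $2$-form $\mu(a,\cdot,\cdot)$. If $a\ne 0$, multiplication by $a$ makes $A$ into a complex with
\begin{equation}
\label{eq=h1}
H^1(A,a)=\ker(\mu_a)/\langle a\rangle .
\end{equation}
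Hence, for $0\le k<n$, the $k$-th resonance variety of $M$ is
\[
\R_k=\{a\in V \mid \rank \mu_a\le n-1-k\}.
\]

\begin{theorem}[\cite{DPS09}]
\label{thm=linear}
If $\pi_1(M)$ is $1$-formal, then the irreducible components of each $\R_k$ are linear subspaces of $V$, defined over $\Q$.
\end{theorem}

The form of $S^1\times\Sigma_g$ is $x\wedge\sum_{i=1}^g u_i\wedge v_i$, in suitable coordinates. Connected sums of manifolds correspond to direct sums of forms.

\subsection{Weighted differential algebras}
\label{subsec=weighted}

Let $\Lambda$ be an abelian group. A {\em $\Lambda$-graded differential algebra}\/ is an associative differential graded algebra which is a direct sum of subcomplexes, $\B=\bigoplus_{a\in\Lambda}\B_a$, with $\B_a\B_b\subset \B_{a+b}$. We call $a$ the {\em weight}, and we write $H^i(a)$ for $H^i(\B_a)$ when $\B$ is understood.

Fix weights $a_1,a_2,a_3$. Suppose that the product $H^1(a)\otimes H^1(b)\to H^2(a+b)$ vanishes for each of the four pairs
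\[
(a,b)=(a_1,a_2),\ (a_2,a_3),\ (a_1+a_2,a_3),\ (a_1,a_2+a_3).
\]
Given $1$-cocycles $y_i\in\B_{a_i}$, choose $z_{12}\in\B_{a_1+a_2}$ and $z_{23}\in\B_{a_2+a_3}$ with $dz_{12}=y_1y_2$ and $dz_{23}=y_2y_3$. The Massey product
\begin{equation}
\label{eq=massey}
\langle y_1,y_2,y_3\rangle=[z_{12}y_3+y_1z_{23}]\in H^2(a_1+a_2+a_3)
\end{equation}
then has no indeterminacy. It is a trilinear function of the classes of the $y_i$. It is preserved by quasi-isomorphisms of $\Lambda$-graded differential algebras, and by extensions of the ground field.

\section{Two algebraic structures on twisted cohomology}
\label{sec=comp}

This section is devoted to the proof of Theorem \ref{thm=comp}. We keep the notation from \S\ref{subsec=introcomp}, and write $R=\C[[s]]$ for $\C[[s_1,\dots,s_m]]$.

\subsection{Twisting a commutative algebra}
\label{subsec=twist}

Let $B$ be a commutative differential graded algebra over $\C$, and let $\alpha\colon A^1\to Z^1(B)$ be a linear map. Extend it to a map $\Lambda\to Z^1(B)\otimes S$, and set
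\[
B^{\alpha}=\bigoplus_{a\in\Lambda}\big(B[[s]],\ d+\alpha(a)\cdot\big).
\]
Here, power series are formed in each degree separately. Since $B$ is graded-commutative, each differential has square zero, and the Leibniz rule holds. Thus, $B^{\alpha}$ is a $\Lambda$-graded differential algebra over $R$.

\begin{lemma}
\label{lem=qiso}
A quasi-isomorphism $\phi\colon B\to B'$ induces a quasi-isomorphism $B^{\alpha}\to (B')^{\phi\alpha}$.
\end{lemma}

\begin{proof}
In each weight, the mapping cone is $C[[s]]$, where $C$ is the cone of $\phi$. Its differential is that of $C$, plus a term which raises the degree in $s$ by one. The lowest order term of a cocycle is thus a cocycle of $C\otimes\C[s]$. Since $C$ is acyclic, we may remove that term by subtracting the coboundary of an element of the same order. Iterating, we obtain a primitive in $C[[s]]$.
\end{proof}

\subsection{The \v{C}ech model}
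\label{subsec=cech}

Choose a linear map $\alpha$ assigning to each class in $A^1$ a closed $1$-form representing it. Choose also a finite cover $\{U_i\}$ of $M$, all of whose non-empty intersections are contractible. On $U_i$, we may write $\alpha(a)=df_i(a)$, with $f_i(a)\in C^{\infty}(U_i)\otimes S$ depending linearly on $a\in\Lambda$. On $U_i\cap U_j$, the difference $f_j(a)-f_i(a)$ is a constant element of $S$.

The functions killed by $d+\alpha(a)$ form a local system $L_a$ of free $R$-modules of rank one, with local generators $e^{-f_i(a)}$. These generators are multiplicative in $a$, and the transition constants $e^{f_j(a)-f_i(a)}$ lie in $\Fe$. The same constants therefore define local systems over $\Fe$. We let $\CC$ be the direct sum of their \v{C}ech complexes, endowed with the cup product. By construction,
\begin{equation}
\label{eq=cech}
\CC\otimes_{\Fe}\K=\bigoplus_{a\in\Lambda}\check{C}(\{U_i\},L_a)\otimes_R\K .
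\end{equation}

\begin{lemma}
\label{lem=derham}
The algebras $\Omega(M)^{\alpha}$ and $\bigoplus_a\check{C}(\{U_i\},L_a)$ admit quasi-isomorphisms to a common $\Lambda$-graded differential algebra.
\end{lemma}

\begin{proof}
The assignment $U\mapsto\Omega(U)^{\alpha}$ is a presheaf of $\Lambda$-graded differential algebras. Its total \v{C}ech complex is again such an algebra, and it receives multiplicative maps from both algebras in the statement; cf.~\cite{BT}. The first map is a quasi-isomorphism, by the usual argument with a partition of unity. On $U_i$ we have $d+\alpha(a)=e^{-f_i(a)}\circ d\circ e^{f_i(a)}$. Hence, the second map is a quasi-isomorphism by the Poincar\'e lemma, applied to each coefficient of a power series.
\end{proof}

\subsection{Proof of Theorem \ref{thm=comp}}
\label{subsec=proofA}

Let $\Omega(M)\leftarrow\M\to A$ be as in \S\ref{subsec=formal}. Choose a linear map $\beta\colon A^1\to Z^1(\M)$ which picks representatives of cohomology classes, and let $\alpha$ be its image in $\Omega(M)$. Lemma \ref{lem=qiso} provides quasi-isomorphisms
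\[
\Omega(M)^{\alpha}\longleftarrow\M^{\beta}\longrightarrow A^{\mathrm{id}}.
\]
Combine these with Lemma \ref{lem=derham}, and tensor with the flat $R$-module $\K$. Since $A^{\mathrm{id}}\otimes_R\K=\A\otimes_{\Fa}\K$, formula \eqref{eq=cech} gives the desired chain. In weight $0$, it induces the de Rham isomorphism.

It remains to compute the intersection of the two fields. Suppose that
\[
\frac{P}{Q}=\frac{\sum_j c_je^{\ell_j}}{\sum_j c'_je^{\ell_j}},
\]
with $P,Q$ polynomials, $c_j,c'_j\in\C$, and $\ell_j\in S$ distinct. Exponentials of distinct linear forms are linearly independent over the polynomial ring. Hence $c'_jP=c_jQ$ for all $j$, and so $P/Q$ is constant.\qed

\subsection{Invariants}
\label{subsec=invariants}

Assume now that $M$ is a formal, closed, oriented $3$-manifold. Theorem \ref{thm=comp} yields an isomorphism
\begin{equation}
\label{eq=psi}
\Psi\colon H^*(\A)\otimes_{\Fa}\K\xrightarrow{\ \simeq\ }H^*(\CC)\otimes_{\Fe}\K ,
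\end{equation}
which preserves weights, products, and the Massey products \eqref{eq=massey}, and which fixes $A$ in weight $0$. In particular, it preserves the trilinear forms
\begin{equation}
\label{eq=tri}
H^1(a)\times H^1(a')\times H^1(-a-a')\ni (y,y',y'')\longmapsto \int_M yy'y''.
\end{equation}
On the side of $\A$, these forms are induced by $\mu$, via \eqref{eq=h1}.

Suppose a scalar is built from these data by a procedure which involves no choices and commutes with field extensions. Applied to $\A$, the procedure gives an element of $\Fa$. Applied to $\CC$, it gives an element of $\Fe$. By \eqref{eq=psi}, the two elements are equal, and hence they lie in $\C$.

One such procedure is the following. We say that four distinct $k$-dimensional subspaces of a vector space lie in a {\em pencil}\/ if their intersection has dimension $k-1$ and their sum has dimension $k+1$. They then define four points on a projective line, and so they have a cross-ratio. Neither the condition nor the cross-ratio is affected by extending the ground field.

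\section{Three obstructed forms}
\label{sec=obstr}

We now apply \S\ref{subsec=invariants} to three kinds of $3$-forms. In each case, we assume that the form is the complex triple cup product of a formal, closed, oriented $3$-manifold, and we exhibit an invariant which is not constant. All computations take place in $\A$, over the field $\Fa$. We denote by $E$ a $3$-dimensional space, with basis $e_1,e_2,e_3$ and volume form $\det$.

\subsection{The derivative of the determinant}
\label{subsec=first}

Let $V=E\oplus E\oplus Z$, where $Z$ is any vector space. For vectors $v=(p,q,z)$, define
\begin{equation}
\label{eq=nu1}
\nu_1(v,v',v'')=\det(p,q',q'')+\det(q,p',q'')+\det(q,q',p'').
\end{equation}

\begin{prop}
\label{prop=nu1}
No formal, closed, oriented $3$-manifold has complex triple cup product $\nu_1$.
\end{prop}

\begin{proof}
We use two variables, $s_1$ and $s_2$. For a non-zero $p\in E\otimes S$, consider the weight $a=(p,0,0)$. Then $\nu_1(a,v',v'')=\det(p,q',q'')$, and so
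\[
H^1(a)=\{(r,\lambda p,z)\}/\langle (p,0,0)\rangle ,
\]
where $r$, $\lambda$, and $z$ are arbitrary.

Let $p'\in E\otimes S$ be linearly independent of $p$ over $\Fa$. Set $a'=(p',0,0)$ and $p''=-p-p'$. The trilinear form \eqref{eq=tri} is then given by
\[
\lambda'\lambda''\det(r,p',p'')+\lambda\lambda''\det(p,r',p'')+\lambda\lambda'\det(p,p',r'').
\]
Let $N(p')\subset H^1(a)$ consist of those $y$ for which this expression vanishes for all $y'$ and $y''$. Taking $\lambda'=1$ and $\lambda''=0$, we see that $\lambda=0$ on $N(p')$. The only remaining condition is $r\in\langle p,p'\rangle$. Therefore,
\[
N(p')=\langle (p',0,0)\rangle\oplus Z.
\]

Now take $p=s_1e_1$, and let $p'$ run through
\[
s_1e_2,\qquad s_1e_3,\qquad s_1e_2+s_1e_3,\qquad s_1e_2+s_2e_3.
\]
The four subspaces $N(p')$ lie in a pencil. Suitably ordered, they have cross-ratio $s_2/s_1$. But they are defined in terms of \eqref{eq=tri} alone, so their images under $\Psi$ are defined over $\Fe$. Hence $s_2/s_1\in\Fa\cap\Fe=\C$, a contradiction.
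\end{proof}

\subsection{A symplectic form and a determinant}
\label{subsec=second}

Let $V=\C\oplus E\oplus E^*$, with vectors $v=(x,p,\xi)$. Set $\omega(v,v')=\xi'(p)-\xi(p')$, and define
\begin{equation}
\label{eq=nu2}
\nu_2(v,v',v'')=(x\wedge\omega)(v,v',v'')+\det(p,p',p'').
\end{equation}

\begin{prop}
\label{prop=nu2}
No formal, closed, oriented $3$-manifold has complex triple cup product $\nu_2$.
\end{prop}

\begin{proof}
For a non-zero $\xi\in E^*\otimes S$, consider the weight $a=(0,0,\xi)$. We have $\nu_2(a,v',v'')=x'\xi(p'')-x''\xi(p')$, whence
\[
H^1(a)=\ker(\xi)\oplus E^*/\langle\xi\rangle .
\]
Let $\xi'$ be linearly independent of $\xi$. Set $a'=(0,0,\xi')$ and $\xi''=-\xi-\xi'$. The form \eqref{eq=tri} factors through the first summands, where it equals $\det(p,p',p'')$.

The planes $\ker\xi$, $\ker\xi'$, and $\ker\xi''$ are distinct, and they meet along a line $\langle w\rangle$. Choose bases $(w,w_0)$, $(w,w_1)$, and $(w,w_2)$ for them. Then $\det(w,w_i,w_j)\ne0$ whenever $i\ne j$.

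Let $y\in H^1(a)$ have first component $p=c w+c_0w_0$. Up to zero rows and columns, the bilinear form $(y',y'')\mapsto\int_M yy'y''$ has matrix
\[
\begin{pmatrix}
0 & c_0\det(w_0,w,w_2)\\
c_0\det(w_0,w_1,w) & \det(p,w_1,w_2)
\end{pmatrix}.
\]
Thus, the $2\times2$ minors of this bilinear form, viewed as quadratic forms in $y$, span the line generated by $c_0^2$. The span of the minors does not depend on the choice of bases. Hence, their common radical,
\[
N(\xi')=(\ker\xi\cap\ker\xi')\oplus E^*/\langle\xi\rangle ,
\]
is determined by \eqref{eq=tri}, compatibly with field extensions.

Take $\xi=s_1e_1^*$, and let $\xi'$ run through
\[
s_1e_2^*,\qquad s_1e_3^*,\qquad s_1e_2^*+s_1e_3^*,\qquad s_1e_2^*+s_2e_3^*.
\]
The lines $\ker\xi\cap\ker\xi'$ are spanned by $e_3$, $e_2$, $e_2-e_3$, and $s_2e_2-s_1e_3$. The four subspaces $N(\xi')$ therefore lie in a pencil and, suitably ordered, have cross-ratio $s_2/s_1$. We conclude as in Proposition \ref{prop=nu1}.
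\end{proof}

\subsection{Two linked symplectic forms}
\label{subsec=third}

Let $(W_1,\omega_1)$ and $(W_2,\omega_2)$ be non-zero symplectic vector spaces, of arbitrary dimensions. Set $W=W_1\oplus W_2$ and $V=\langle T,X_1,X_2\rangle\oplus W$. Let $t,x_1,x_2$ be the coordinates dual to $T,X_1,X_2$, and define
\begin{equation}
\label{eq=nu3}
\nu_3=x_1\wedge\omega_1+x_2\wedge\omega_2+t\wedge x_1\wedge x_2.
\end{equation}
Here the obstruction comes from a Massey product.

\begin{prop}
\label{prop=nu3}
No formal, closed, oriented $3$-manifold has complex triple cup product $\nu_3$.
\end{prop}

\begin{proof}
We use a single variable $s$, and the weights $ksT$, with $k\in\Z$. Write $H^i(k)$ for $H^i(ksT)$. In $A^2=V^*$, we have
\[
TX_1=x_2,\qquad TX_2=-x_1,\qquad TW=0.
\]
Hence $H^1(k)=W\otimes\Fa$, for all $k\ne0$. For $y,y'\in W$, set
\[
z(y,y')=\omega_2(y,y')X_1-\omega_1(y,y')X_2.
\]
Then
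\begin{equation}
\label{eq=prim}
yy'=\omega_1(y,y')x_1+\omega_2(y,y')x_2=T\cdot z(y,y').
\end{equation}
It follows that the product $H^1(k)\otimes H^1(l)\to H^2(k+l)$ vanishes whenever $k$, $l$, and $k+l$ are non-zero.

By \S\ref{subsec=weighted}, for each sign we obtain a multilinear form
\[
\Phi_{\pm}(y_1,y_2,y_3,y_4)=\int_M\langle y_1,y_2,y_3\rangle\, y_4
\]
on $H^1(\pm1)^{3}\times H^1(\mp3)$. In weight $\pm2sT$, formula \eqref{eq=prim} shows that $\pm z(y,y')/2s$ is a primitive of $yy'$. Therefore $\Phi_{\pm}=\pm\Phi/2s$, where
\[
\Phi(y_1,y_2,y_3,y_4)=\nu_3\big(z(y_1,y_2),y_3,y_4\big)+\nu_3\big(y_1,z(y_2,y_3),y_4\big).
\]
Explicitly, writing $\omega_k(ij)$ for $\omega_k(y_i,y_j)$,
\begin{equation}
\label{eq=phi}
\Phi=\omega_2(12)\,\omega_1(34)-\omega_1(12)\,\omega_2(34)
-\omega_2(23)\,\omega_1(14)+\omega_1(23)\,\omega_2(14).
\end{equation}

Next, we contract $\Phi_+$ with $\Phi_-$. The class $X=X_1+X_2\in A^1$ has weight $0$, and so it is fixed by $\Psi$. For $k\ne0$, it defines a pairing
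\[
H^1(k)\times H^1(-k)\ni(y,y')\longmapsto\int_M Xyy'=(\omega_1+\omega_2)(y,y'),
\]
which is non-degenerate. Choose bases $\{y_i\}$ of $H^1(1)$ and $\{y'_l\}$ of $H^1(-3)$. Let $\{y^i\}$ and $\{y'^l\}$ be the dual bases of $H^1(-1)$ and $H^1(3)$. The scalar
\[
I=\sum_{i,j,k,l}\Phi_+(y_i,y_j,y_k,y'_l)\,\Phi_-(y^i,y^j,y^k,y'^l)
\]
does not depend on the bases. By \S\ref{subsec=invariants}, it lies in $\C$.

To compute $I$, take for both bases the union of a symplectic basis of $W_1$ and one of $W_2$. The dual basis is obtained by applying the map $J$ which sends each symplectic pair $(u,v)$ to $(v,-u)$. This map preserves $\omega_1$ and $\omega_2$, and hence $\Phi$. Consequently,
\[
I=-\frac{1}{4s^2}\sum_{i,j,k,l}\Phi(y_i,y_j,y_k,y_l)^2.
\]
By \eqref{eq=phi}, the values of $\Phi$ on basis vectors are integers. If $(u_1,v_1)$ and $(u_2,v_2)$ are symplectic pairs from $W_1$ and $W_2$, then $\Phi(u_1,v_1,u_2,v_2)=-1$. Thus $I$ is a non-zero multiple of $s^{-2}$, a contradiction.
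\end{proof}

\begin{remark}
\label{rem=linear}
With their evident rational structures, all three forms satisfy the conclusion of Theorem \ref{thm=linear}.

For $\nu_1$, the contraction with $(p,q,z)$ has rank $4$ if $q\ne0$, rank $2$ if $q=0\ne p$, and rank $0$ otherwise. For $\nu_2$, the contraction with a non-zero vector $(x,p,\xi)$ has rank $6$ if $x\ne0$, rank $4$ if $x=0\ne p$, and rank $2$ otherwise.

For $\nu_3$, use symplectic coordinates on $W_1$ and $W_2$. Each non-zero entry in the matrix of the contraction is then a coordinate, up to sign. These entries are supported on a graph whose blocks are triangles. Such a graph has no even cycles, so each of its subgraphs has at most one perfect matching. Hence all non-zero principal Pfaffians are monomials, and the resonance varieties are unions of coordinate subspaces.
\end{remark}

\section{Formal $3$-manifolds with small first Betti number}
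\label{sec=small}

In this section, we prove Theorem \ref{thm=class}, and derive a consequence for mapping tori.

\subsection{Forms in seven variables}
\label{subsec=seven}

We write $ijk$ for $x_i\wedge x_j\wedge x_k$, and similarly for $2$-forms. By Schouten's classification \cite{Sch}, see also \cite{CH}, every non-zero $3$-form on a complex vector space of dimension at most $7$ is equivalent to one of the following:
\begin{align*}
f_1&=123, & f_6&=152+174+163+243,\\
f_2&=123+145, & f_7&=146+157+245+367,\\
f_3&=123+456, & f_8&=123+145+167,\\
f_4&=162+243+135, & f_9&=123+456+147+257+367.\\
f_5&=123+456+147,
\end{align*}

\begin{prop}
\label{prop=seven}
Let $M$ be a formal, closed, oriented $3$-manifold with $b_1(M)\le7$. Then $H^*(M,\Q)$ is isomorphic to the cohomology algebra of a standard manifold.
\end{prop}

\begin{proof}
We first work over $\C$. The form $f_4$ equals $-(423+153+126)$, and so it is equivalent to $\nu_1$, with $\dim Z\le1$. The form $f_6$ is equivalent to $\nu_2$, with $x=x_1$, and with $x_2,x_3,x_4$ as coordinates on $E$. The form $f_5$ is equivalent to $\nu_3$, with $\dim W_1=\dim W_2=2$. These three cases are excluded by Propositions \ref{prop=nu1}, \ref{prop=nu2}, and \ref{prop=nu3}.

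By Theorem \ref{thm=linear}, the intersection of $\R_k$ with any linear subspace is a finite union of linear subspaces. Let $e_1,\dots,e_7$ be the basis dual to the coordinates. The contraction of $f_7$ with $a=a_1e_1+a_2e_2+a_3e_3$ is
\[
a_1(46+57)+a_2\,45+a_3\,67.
\]
Hence $\R_4$ meets $\langle e_1,e_2,e_3\rangle$ in the irreducible cone $a_2a_3=a_1^2$. The contraction of $f_9$ with $a=a_1e_1+a_4e_4+a_7e_7$ is
\[
\big(a_1\,47-a_4\,17+a_7\,14\big)+\big(a_1\,23+a_4\,56+a_7(25+36)\big).
\]
The two summands involve disjoint sets of variables, and the first has rank $2$ if $a\ne0$. Hence $\R_1$ meets $\langle e_1,e_4,e_7\rangle$ in the irreducible cone $a_1a_4=a_7^2$. This excludes $f_7$ and $f_9$.

It remains to identify the rational form $\mu=\mu_M$ in the other cases. If $\mu$ is zero or of type $f_1$, then it is zero or a volume form on a $3$-dimensional rational quotient. If it is of type $f_2$ or $f_8$, the linear forms $x$ with $x\wedge\mu=0$ make up a line, which is defined over $\Q$. Thus $\mu=x\wedge\omega$ over $\Q$, and we may put $\omega$ in symplectic normal form modulo $x$.

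Finally, suppose $\mu$ is of type $f_3$, with radical $Z$. The locus where $\rank\mu_a\le2$ has two components, $V_1\oplus Z$ and $V_2\oplus Z$, with $\dim V_i=3$. By Theorem \ref{thm=linear}, we may choose $V_1$ and $V_2$ to be rational. Then $\mu$ is the direct sum, over $\Q$, of two volume forms and the zero form on $Z$.

In all cases, $\mu$ is the form of a standard manifold.
\end{proof}

\subsection{A non-standard formal manifold}
\label{subsec=eight}

Let $P$ be a sphere with three holes, with boundary loops $c_1,c_2,c_3$. Denote by $m$ the fiber of $P\times S^1$. To the $i$-th boundary torus, attach the product of a one-holed torus with a circle, so that the boundary of the one-holed torus goes to $m$ and the circle goes to $c_i$. The result is a closed, orientable graph manifold $N$. Its group $G$ has generators $m,c_i,u_i,v_i$, for $1\le i\le3$, and relations
\begin{equation}
\label{eq=pres}
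c_1c_2c_3=1,\qquad (c_i,u_i)=(c_i,v_i)=1,\qquad (u_i,v_i)=m,
\end{equation}
where parentheses denote group commutators. In particular, $b_1(N)=8$.

\begin{prop}
\label{prop=eight}
The manifold $N$ is formal, and its cohomology ring is not that of a standard manifold.
\end{prop}

\begin{proof}
Let $\h$ be the graded Lie algebra with generators $C_i,U_i,V_i$ in degree one, and relations
\begin{gather*}
C_1+C_2+C_3=0,\qquad [C_i,U_i]=[C_i,V_i]=0,\\
[U_1,V_1]=[U_2,V_2]=[U_3,V_3].
\end{gather*}
After eliminating $C_3$, this is a quadratic presentation. Note that the element $D=[U_i,V_i]$ commutes with all three $C_j$. By \eqref{eq=pres}, there is a surjection from $\h$ onto $\gr(G)\otimes\C$, the Lie algebra associated to the lower central series.

We need two well-known identities in the exponential group of a completed free Lie algebra on two generators; cf.~\cite{Ma}. First, there are elements $\tilde U$ and $\tilde V$, congruent to the generators $U$ and $V$ modulo brackets, such that
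\[
(e^{\tilde U},e^{\tilde V})=e^{[U,V]}.
\]
Second, for generators $C_1,C_2$, there are group elements $g_1,g_2$ such that
\[
g_1e^{C_1}g_1^{-1}\cdot g_2e^{C_2}g_2^{-1}=e^{C_1+C_2}.
\]
Both follow by successive approximation. Indeed, an error term of degree $k$ is a sum of brackets of the two generators with elements of degree $k-1$, and these elements provide the corrections to $\tilde U,\tilde V$, respectively to $g_1,g_2$.

Set $g_3=1$, and consider the assignment
\[
c_i\mapsto g_ie^{C_i}g_i^{-1},\quad
u_i\mapsto g_ie^{\tilde U_i}g_i^{-1},\quad
v_i\mapsto g_ie^{\tilde V_i}g_i^{-1},\quad
m\mapsto e^{D}.
\]
Since each $g_i$ commutes with $D$, it respects the relations \eqref{eq=pres}. It therefore induces a filtered map from the Malcev Lie algebra of $G$ to the completion of $\h$. The associated graded map is a left inverse to the surjection $\h\to\gr(G)\otimes\C$, so both are isomorphisms. Hence $G$ is $1$-formal, and $N$ is formal by (F1).

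The quadratic relations of $\gr(G)\otimes\C$ span the image of the dual of the cup product \cite{S75}. By the above, this image is spanned by
\[
C_i\wedge U_i,\qquad C_i\wedge V_i,\qquad U_i\wedge V_i-U_j\wedge V_j.
\]
The rank of multiplication by $a\in H^1(N,\C)$ is the dimension of the span of the contractions of these elements with $a$. If $a(C_i)\ne0$ for some $i$, then this happens for at least two indices, and the rank is at least $4$. If all $a(C_i)$ vanish, the rank is $2$ when $a$ is non-zero on exactly one plane $\langle U_i,V_i\rangle$, and $4$ when it is non-zero on more than one.

Thus, the classes of rank at most $2$ form a union of three planes. For a standard manifold with $b_1=8$, they contain a subspace of dimension at least $3$. Namely, take $H^1(T^3)$ or $H^1(\Sigma_g)$ if there is a summand of genus $1$ or $g\ge2$, and the whole space otherwise.
\end{proof}

Since standard manifolds are formal, Propositions \ref{prop=seven} and \ref{prop=eight} prove Theorem \ref{thm=class}.

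\subsection{Mapping tori}
\label{subsec=torelli}

Let $\varphi$ be an element of the Torelli group of $\Sigma_g$, with mapping torus $M_{\varphi}$. Then $H^1(M_{\varphi},\C)=\langle X\rangle\oplus H^1(\Sigma_g,\C)$, where $X$ is pulled back from the circle. The triple cup product has the form $x\wedge\omega+\tau$, where $\omega$ is the intersection form and $\tau$ is a $3$-form on $H^1(\Sigma_g,\C)$. A change of splitting adds to $\tau$ the product of $\omega$ with a linear form. The resulting class of $\tau$ is the value of the Johnson homomorphism on $\varphi$; see \cite{J}.

\begin{corollary}
\label{cor=torelli}
Let $\varphi$ be an element of the Torelli group of $\Sigma_g$.
\begin{enumerate}
\item If $g\ge3$ and $\varphi$ is a non-trivial bounding pair map, then no formal, closed $3$-manifold has the cohomology ring of $M_{\varphi}$.
\item If $g=3$ and $M_{\varphi}$ is formal, then $\varphi$ lies in the Johnson kernel.
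\end{enumerate}
\end{corollary}

\begin{proof}
Part (1). Write $\omega=\omega_1+\omega_2+y\wedge t$, where $\omega_1$ and $\omega_2$ come from the two sides of the bounding pair, and $y$ is the class of either curve. By Johnson's formula, $\tau=\pm y\wedge\omega_1$. Setting $x_1=x\pm y$ and $x_2=x$, and changing the sign of $t$ if necessary, we obtain the form \eqref{eq=nu3}. Now apply Proposition \ref{prop=nu3}.

Part (2). The contraction with $X$ has rank $6$. The only standard form in seven variables having a contraction of this rank is $f_8$. By Proposition \ref{prop=seven}, the triple cup product is thus $x'\wedge\omega'$, and necessarily $x'(X)\ne0$. With respect to the splitting given by $\ker x'$, we have $\tau=0$. Since the Johnson homomorphism takes values in a free abelian group, it vanishes on $\varphi$.
\end{proof}

\section{Finite covers}
\label{sec=covers}

We conclude with the proof of Theorem \ref{thm=covers}. A single kind of Massey product will account for all the non-formal cases.

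\subsection{A Hopf invariant}
\label{subsec=hopf}

Let $M$ be a closed, oriented $3$-manifold. A {\em Hopf triple}\/ on $M$ is a triple of real $1$-forms $(\alpha,\beta,\gamma)$ such that
\[
d\alpha=d\beta=0,\qquad d\gamma=\alpha\wedge\beta,\qquad\int_M\alpha\wedge\beta\wedge\gamma\ne0.
\]
Clearly, Hopf triples pull back under smooth maps of non-zero degree.

\begin{lemma}
\label{lem=hopf}
If $M$ carries a Hopf triple, then it has a non-vanishing triple Massey product of classes of degree one.
\end{lemma}

\begin{proof}
Set $a=[\alpha]$ and $b=[\beta]$. The product $\langle a,a,b\rangle$ is represented by $\alpha\wedge\gamma$, whose product with $b$ is non-zero. The indeterminacy is $aH^1+H^1b$, and this subspace is annihilated by $b$, since $ab=b^2=0$.
\end{proof}

\begin{example}
\label{ex=circle}
Let $M$ be a circle bundle over $\Sigma_g$, with $g\ge1$ and Euler number $e\ne0$. Choose closed $1$-forms $\alpha,\beta$ on the base with $\int\alpha\wedge\beta=1$. There is a connection form $\theta$, with integral $1$ along the fibers, such that $d\theta=\pm e\,\alpha\wedge\beta$. Then $(\alpha,\beta,\pm\theta/e)$ is a Hopf triple.
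\end{example}

\subsection{Graph manifolds}
\label{subsec=graph}

We now carry out the same construction on all the pieces of a graph manifold at once.

\begin{prop}
\label{prop=graph}
Let $N$ be a closed, oriented, irreducible graph manifold which is not geometric. Then some finite cover of $N$ carries a Hopf triple.
\end{prop}

\begin{proof}
After passing to a finite cover, we may assume that $N$ is a union of pieces $F_v\times S^1$, glued along tori, where each $F_v$ is an oriented surface of positive genus, and where the fibers coming from the two sides of each torus are linearly independent in the homology of that torus; see \cite{LW, AFW}. Passing to a further cover, induced by a finite cover of the dual graph, we may assume that this graph has no loops or multiple edges. It has at least one edge. Orient the fibers $f_v$ so that the product orientations agree with that of $N$.

Assign a real number $x_v$ to each vertex. For an edge $e$ joining $v$ and $w$, let $c_e$ be the class in $H^1(T_e,\RR)$ with $c_e(f_v)=x_v$ and $c_e(f_w)=x_w$. Let $d_{v,e}\subset T_e$ be the corresponding oriented boundary circle of $F_v$, and set
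\[
n_v=\sum_{e\ni v}c_e(d_{v,e}).
\]

Choose closed $1$-forms $\alpha_v,\beta_v$, supported in the interior of $F_v$, with $\int\alpha_v\wedge\beta_v=1$. Choose a $1$-form $\eta_v$ on $F_v$ which is closed near the boundary, and has period $c_e(d_{v,e})$ on $d_{v,e}$. By Stokes' theorem, $\int d\eta_v=n_v$. After correcting $\eta_v$ by a form supported in the interior, we may thus assume that $d\eta_v=n_v\,\alpha_v\wedge\beta_v$.

Let $d\theta_v$ be the form of period $1$ on the circle factor. Near $T_e$, the form $x_v\,d\theta_v+\eta_v$ is closed, and represents $c_e$. Hence, after adding exact forms supported in small collars of the tori, these forms glue to a $1$-form $\gamma$ on $N$. Setting $\alpha=\sum_v n_v\alpha_v$ and $\beta=\sum_v\beta_v$, we obtain
\[
d\gamma=\alpha\wedge\beta,\qquad\int_N\alpha\wedge\beta\wedge\gamma=\sum_v x_vn_v.
\]

The right side is a quadratic form in the $x_v$, and we need to check that it is not identically zero. Let $e$ be an edge joining $v$ and $w$. In $H_1(T_e,\RR)$, write
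\[
d_{v,e}=\lambda f_v+\kappa f_w,\qquad d_{w,e}=\lambda'f_w+\kappa'f_v.
\]
Since $e$ is the only edge between $v$ and $w$, the coefficient of $x_vx_w$ is $\kappa+\kappa'$. Orient $T_e$ as part of the boundary of $F_v\times S^1$. Then $d_{v,e}\cdot f_v=1$ and $d_{w,e}\cdot f_w=-1$. It follows that $\kappa=\kappa'=1/(f_w\cdot f_v)$, and so the coefficient is non-zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm=covers}}
\label{subsec=proofC}

The implication \eqref{c1} $\Rightarrow$ \eqref{c2} is clear.

\smallskip
\eqref{c2} $\Rightarrow$ \eqref{c3}. Suppose $M$ has a prime summand $N$ which is not modeled on one of the five geometries. By geometrization, see \cite{AFW}, there are three possibilities.

If $N$ is modeled on $\mathrm{Nil}$ or $\widetilde{\mathrm{SL}}_2$, it is finitely covered by a circle bundle as in Example \ref{ex=circle}. If $N$ is a non-geometric graph manifold, Proposition \ref{prop=graph} applies. Otherwise, $N$ is hyperbolic or has a hyperbolic piece, and so it has positive simplicial volume. By Sun's theorem \cite{Sun15, Sun23}, given any closed, oriented $3$-manifold, some finite cover of $N$ maps to it with non-zero degree. We take the target to be a circle bundle as in Example \ref{ex=circle}.

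In each case, a finite cover $N'$ of $N$ carries a Hopf triple. Pulling $N'$ back along the collapsing map $M\to N$, we obtain a finite cover $M'$ of $M$, with a map of degree one to $N'$. By Lemma \ref{lem=hopf}, condition \eqref{c2} fails for $M'$.

\smallskip
\eqref{c3} $\Rightarrow$ \eqref{c1}. A finite cover of $M$ is a connected sum of finite covers of the prime summands of $M$, and of copies of $S^1\times S^2$. It therefore satisfies \eqref{c3} as well. By (F1) and (F2), it suffices to show that $\pi_1(N)$ is $1$-formal whenever $N$ is modeled on one of the five geometries.

For $S^3$, $S^2\times\RR$, and $\mathrm{Sol}$, we have $b_1(N)\le1$. The Malcev Lie algebra is then free, of rank $0$ or $1$.

In the two remaining cases, $N$ is a Seifert manifold with Euler number zero. Let $F$ be the underlying surface of the base, and $h$ the class of a regular fiber. Consider the usual presentation of $\pi_1(N)$, and recall that roots exist and are unique in the Malcev completion.

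If $F$ is orientable, then $h$ is central, and the loops around the cone points become rational powers of $h$. Since the Euler number vanishes, these powers cancel in the remaining relation. Hence, the Malcev Lie algebra is that of $\pi_1(F)\times\Z$, a $1$-formal group.

If $F$ is not orientable, then $h$ is conjugate to its inverse. It thus becomes trivial in the completion, and so do the loops around the cone points. The Malcev Lie algebra is that of $\pi_1(F)$. This Lie algebra is free, since its single relation has a non-zero linear term.\qed

\begin{thebibliography}{DGMS}

\bibitem[AFW]{AFW} M.~Aschenbrenner, S.~Friedl, H.~Wilton, {\em $3$-manifold groups}, EMS Series of Lectures in Mathematics, European Math. Soc., Z\"urich, 2015.

\bibitem[BT]{BT} R.~Bott, L.~W.~Tu, {\em Differential forms in algebraic topology}, Graduate Texts in Math., vol.~82, Springer, New York, 1982.

\bibitem[BW]{BW} N.~Budur, B.~Wang, {\em Cohomology jump loci of quasi-compact K\"ahler manifolds}, Pure Appl. Math. Q. \textbf{16} (2020).

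\bibitem[CH]{CH} A.~M.~Cohen, A.~G.~Helminck, {\em Trilinear alternating forms on a vector space of dimension $7$}, Comm. Algebra \textbf{16} (1988), 1--25.

\bibitem[CS]{CS} D.~C.~Cohen, A.~I.~Suciu, {\em The boundary manifold of a complex line arrangement}, Geom. Topol. Monogr. \textbf{13} (2008), 105--146.

\bibitem[DGMS]{DGMS} P.~Deligne, P.~Griffiths, J.~Morgan, D.~Sullivan, {\em Real homotopy theory of K\"ahler manifolds}, Invent. Math. \textbf{29} (1975), 245--274.

\bibitem[DP]{DP} A.~Dimca, \c{S}.~Papadima, {\em Non-abelian cohomology jump loci from an analytic viewpoint}, Commun. Contemp. Math. \textbf{16} (2014), 1350025.

\bibitem[DPS1]{DPS05} A.~Dimca, \c{S}.~Papadima, A.~I.~Suciu, {\em Formality, Alexander invariants, and a question of Serre}, preprint, 2005, arXiv:math/0512480.

\bibitem[DPS2]{DPS09} A.~Dimca, \c{S}.~Papadima, A.~I.~Suciu, {\em Topology and geometry of cohomology jump loci}, Duke Math. J. \textbf{148} (2009), 405--457.

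\bibitem[DPS3]{DPS11} A.~Dimca, \c{S}.~Papadima, A.~I.~Suciu, {\em Quasi-K\"ahler groups, $3$-manifold groups, and formality}, Math. Z. \textbf{268} (2011), 169--186.

\bibitem[FGM]{FGM} M.~Fern\'andez, A.~Gray, J.~W.~Morgan, {\em Compact symplectic manifolds with free circle actions, and Massey products}, Michigan Math. J. \textbf{38} (1991), 271--283.

\bibitem[FM]{FM} M.~Fern\'andez, V.~Mu\~noz, {\em Formality of Donaldson submanifolds}, Math. Z. \textbf{250} (2005), 149--175.

\bibitem[J]{J} D.~Johnson, {\em A survey of the Torelli group}, in: Low-dimensional topology, Contemp. Math., vol.~20, Amer. Math. Soc., 1983, 165--179.

\bibitem[KP]{KP} T.~Kohno, A.~Pajitnov, {\em Novikov homology, jump loci and Massey products}, Cent. Eur. J. Math. \textbf{12} (2014), 1285--1304.

\bibitem[LW]{LW} J.~Luecke, Y.-Q.~Wu, {\em Relative Euler number and finite covers of graph manifolds}, in: Geometric topology (Athens, GA, 1993), AMS/IP Stud. Adv. Math., vol.~2.1, 1997, 80--103.

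\bibitem[Ma]{Ma} G.~Massuyeau, {\em Infinitesimal Morita homomorphisms and the tree-level of the LMO invariant}, Bull. Soc. Math. France \textbf{140} (2012), 101--161.

\bibitem[MSZ]{MSZ} A.~Milivojevi\'c, J.~Stelzig, L.~Zoller, {\em Formality is preserved under domination}, arXiv:2306.12364.

\bibitem[PS]{PS} \c{S}.~Papadima, A.~I.~Suciu, {\em Geometric and algebraic aspects of $1$-formality}, Bull. Math. Soc. Sci. Math. Roumanie \textbf{52} (2009), 355--375.

\bibitem[Sch]{Sch} J.~A.~Schouten, {\em Klassifizierung der alternierenden Gr\"ossen dritten Grades in $7$ Dimensionen}, Rend. Circ. Mat. Palermo \textbf{55} (1931), 137--156.

\bibitem[Su1]{Su22} A.~I.~Suciu, {\em Cohomology jump loci of $3$-manifolds}, Manuscripta Math. \textbf{167} (2022), 89--123.

\bibitem[Su2]{Su26} A.~I.~Suciu, {\em Formality of finite abelian covers and Jordan blocks of the monodromy}, arXiv:2611.25421.

\bibitem[SW]{SW} A.~I.~Suciu, H.~Wang, {\em Formality properties of finitely generated groups and Lie algebras}, Forum Math. \textbf{31} (2019), 867--905.

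\bibitem[S1]{S75} D.~Sullivan, {\em On the intersection ring of compact three manifolds}, Topology \textbf{14} (1975), 275--277.

\bibitem[S2]{S77} D.~Sullivan, {\em Infinitesimal computations in topology}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{47} (1977), 269--331.

\bibitem[Sun1]{Sun15} H.~Sun, {\em Virtual domination of $3$-manifolds}, Geom. Topol. \textbf{19} (2015), 2277--2328.

\bibitem[Sun2]{Sun23} H.~Sun, {\em Virtual domination of $3$-manifolds II}, J. Lond. Math. Soc. (2) \textbf{108} (2023).

\end{thebibliography}

\end{document}
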